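\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ve}{vec}
\DeclareMathOperator{\vech}{vech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\mineval}{mineval}
\DeclareMathOperator{\maxeval}{maxeval}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tp}{^{\intercal}}

\begin{document}

\title{Short Proofs for the Minimum Distance Estimator of a Multiplicative Correlation Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hafner, Linton and Tang stated a rate of convergence and two central limit theorems (CLT) for the minimum distance estimator of a large Kronecker product correlation model. We give short proofs of all three under weaker hypotheses. The only results imported are Davydov's covariance inequality and McLeish's martingale CLT. The rate follows from Chebyshev's inequality and a lower bound on the smallest sample eigenvalue, which we prove for strongly mixing data whenever $n/T\to0$. Both CLTs follow from one application of the delta method in the Frobenius norm. The original proofs pass through a spectral norm bound for the sample correlation matrix. Ours do not need it. We show that this bound is false as stated, and prove it after strengthening $n/T\to0$ by a logarithmic factor.

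\begin{description}
\item[Keywords:] Barrier method; delta method; Kronecker product; matrix logarithm; strong mixing.
\item[JEL classification] C13; C55; C58.
\end{description}
\end{abstract}

\section{Introduction}

A correlation matrix of dimension $n$ is hard to estimate from $T$ observations when $n$ grows with $T$. \citet{hlt}, henceforth HLT, model it as a Kronecker product of small matrices. Taking logarithms makes the model linear, so that it can be fitted by a weighted regression of the log sample correlation matrix on a known design. Their main results about this minimum distance (MD) estimator are a rate of convergence (their Theorem 3.1) and CLTs with known and with unknown variances (their Theorems 3.2 and 3.3).

HLT work in the spectral norm. For the rate they combine a calculus of exponential tails, a net on the sphere, the Bernstein inequality of \citet{mpr} and a perturbation theorem for the matrix logarithm. For the CLTs they add maximal inequalities in Orlicz norms and a uniform rate for $n^4$ sample fourth moments, and they treat the factors of the sandwich variance one at a time.

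We work in the Frobenius norm, in which the sampling error is a sum of variances. Two observations then suffice. First, the logarithm is Lipschitz on matrices whose eigenvalues are bounded below. The rate therefore requires control of the smallest sample eigenvalue only, and this comes from a potential whose expectation essentially cannot increase. Second, the estimated sandwich variance is the sample variance of one scalar series. The CLTs are therefore statements about one scalar martingale, and no large variance matrix has to be shown to converge.

All three conclusions about the estimator are obtained at full strength. HLT's Theorem 3.1 also contains two intermediate statements about the spectral norm, its parts (i) and (ii). Part (i) is false as printed, and part (ii) is false if it is read in isolation from the standing assumptions. We give counterexamples, prove (ii) under the standing assumptions, and prove (i) under an additional logarithmic restriction on $n$. Some restriction of this kind is unavoidable.

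\subsection{Literature Review}

We know of no proof of these theorems other than that of HLT and their supplement \citep{hltsm}. \citet{lt} and \citet{mh} obtain rates for Kronecker covariance models, but for partial trace estimators, which involve no logarithm.

Our eigenvalue lemma is an instance of the barrier method of \citet{bss}, which \citet{sv} applied to independent samples. For such samples, lower bounds of the order obtained here are known under weak moment conditions; see \citet{yaskov}, \citet{km} and \citet{oliveira}. Potentials built from higher inverse powers come from \citet{alo}. The closest argument to ours is that of \citet{ls}, who use such a potential to add random rank one matrices in batches. What we add is that the one-step bound for the inverse square is a polynomial, so that a scalar covariance inequality can stand in for independence. The use of alternate blocks is classical. \citet{ztpm} use it to bound the smallest sample eigenvalue under the stronger condition of $\beta$-mixing.

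The delta method for functions of a sample covariance operator is also well established; see \citet{cger}, \citet{pm} and \citet{kol}. We claim no novelty for that device.

\subsection{Roadmap}

Section \ref{sec model} recalls the model. Section \ref{sec MD} states the theorems, numbered as in HLT, and compares them with the originals. Section \ref{sec conc} concludes. The Appendix contains all proofs.

\subsection{Notation}

We write $\|\cdot\|_2$, $\|\cdot\|_F$ and $\|\cdot\|_{\ell_2}$ for the Euclidean, Frobenius and spectral norms, and $\|\xi\|_{L_q}:=(\EE|\xi|^q)^{1/q}$. The relation $A\preceq B$ means that $B-A$ is positive semidefinite, and $\diag(A)$ is the diagonal part of $A$. The duplication matrix $D_n$ satisfies $\ve A=D_n\vech A$ for symmetric $A$, and $D_n^+:=(D_n\tp D_n)^{-1}D_n\tp$ has spectral norm one.

Limits are taken as $n,T\to\infty$ jointly, and ``w.p.a.1'' means with probability approaching one. The letter $C$ denotes a positive constant that depends only on the constants in the assumptions and may change from line to line.

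\section{The Kronecker Product Model}
\label{sec model}

Let $y_t\in\mathbb{R}^n$ be weakly stationary with mean $\mu$ and covariance matrix $\Sigma$. Put $z_t:=y_t-\mu$, $D:=\diag(\Sigma)$ and $\Theta:=D^{-1/2}\Sigma D^{-1/2}$. Given $n=n_1\cdots n_v$ with all $n_j\ge2$, the model for $\Theta$ consists of the products $\Theta^*=\Theta_1^*\otimes\cdots\otimes\Theta_v^*$ of positive definite $n_j\times n_j$ matrices. For these,
\begin{equation}
\log\Theta^*=\sum_{j=1}^v I_{n_1}\otimes\cdots\otimes\log\Theta_j^*\otimes\cdots\otimes I_{n_v}.
\label{loglin}
\end{equation}
Set the first diagonal entry of $\log\Theta_j^*$ to zero for $j<v$, and collect the remaining entries of the vectors $\vech(\log\Theta_j^*)$ in $\theta^*\in\mathbb{R}^s$. Then (\ref{loglin}) reads $\vech(\log\Theta^*)=E\theta^*$, where the known matrix $E$ has full column rank.

Each parameter of the $j$th factor fills $n/n_j$ positions in the $\vech$ of the $j$th summand, and different parameters of that factor fill different positions. Hence the diagonal entries of $E\tp E$ are at most $n/2$. By the triangle and Cauchy--Schwarz inequalities, also
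\begin{equation}
\|E\|_{\ell_2}^2\le\sum_{j=1}^v\frac{n}{n_j}\le n\log_2n.
\label{normE}
\end{equation}
We never assume that $\Theta$ belongs to the model.

\section{Linear Minimum Distance Estimator}
\label{sec MD}

\subsection{Estimation}

Let $\hat z_t:=y_t-\bar y$, where a bar denotes the average over $t=1,\ldots,T$, and let
\[
\hat\Sigma_T:=\frac1T\sum_{t=1}^T\hat z_t\hat z_t\tp,\qquad
\hat D_T:=\diag(\hat\Sigma_T),\qquad
\hat\Theta_T:=\hat D_T^{-1/2}\hat\Sigma_T\hat D_T^{-1/2}.
\]
Fix a non-random positive definite weighting matrix $W$, and put $\kappa(W):=\|W\|_{\ell_2}\|W^{-1}\|_{\ell_2}$. The MD estimator and its target are
\[
\hat\theta_T:=\Lambda\ve(\log\hat\Theta_T),\qquad
\theta^0:=\Lambda\ve(\log\Theta),\qquad
\Lambda:=(E\tp WE)^{-1}E\tp WD_n^+.
\]
When $D$ is known one uses $\hat\Theta_{T,D}:=D^{-1/2}\hat\Sigma_TD^{-1/2}$ and $\hat\theta_{T,D}:=\Lambda\ve(\log\hat\Theta_{T,D})$.

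\subsection{Rate of Convergence}

The constants $K_i$ and $r_i$ below are positive and do not depend on $n$ or $T$.

\begin{assumption}
\label{a tail}
$\EE\exp(K_2|a\tp y_t|^{r_1})\le K_1$ for all $t$ and all unit vectors $a$.
\end{assumption}

\begin{assumption}
\label{a mix}
For $h\ge1$ we have $\alpha(h)\le\exp(-K_3h^{r_2})$. Here $\alpha(h)$ is the supremum of $2|\PP(A\cap B)-\PP(A)\PP(B)|$ over $t$, $A\in\sigma(y_u:u\le t)$ and $B\in\sigma(y_u:u\ge t+h)$.
\end{assumption}

\begin{assumption}
\label{a growth}
(i) $n/T\to0$. (ii) $n^4/T\to0$. (iii) $n^4\varpi^2\kappa^4(W)(\log n)^2/T\to0$, with $\varpi$ as in the next assumption.
\end{assumption}

\begin{assumption}
\label{a eig}
(i) $\mineval(\Sigma)\ge K_4$. (ii) $\mineval(E\tp E/n)\ge1/\varpi>0$.
\end{assumption}

\begin{thm}
\label{thm rate}
Let Assumptions \ref{a tail}, \ref{a mix}, \ref{a growth}(i) and \ref{a eig}(i) hold. Then $\mineval(\hat\Theta_T)\ge1/C$ w.p.a.1, and the following statements hold.
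\begin{enumerate}[(i)]
\item $\|\hat\Theta_T-\Theta\|_{\ell_2}=O_p(\sqrt{n/T})$, provided that
\begin{equation}
n(\log T)^{4/r_1+6/r_2}/T\to0.
\label{logcond}
\end{equation}
\item $\|\log\hat\Theta_T-\log\Theta\|_{\ell_2}\le C\|\hat\Theta_T-\Theta\|_{\ell_2}$ w.p.a.1.
\item If Assumption \ref{a eig}(ii) also holds, then
\[
\|\hat\theta_T-\theta^0\|_2=O_p\bigg(\sqrt{\frac{n\varpi\kappa(W)}{T}}\bigg).
\]
\end{enumerate}
\end{thm}

\begin{proof}
See Appendix \ref{app rate}.
\end{proof}

Part (iii) is HLT's rate under their assumptions, without their restriction $1/r_1+1/r_2>1$. Neither (ii) nor (iii) uses (\ref{logcond}). HLT state (i) with $n/T\to0$ in place of (\ref{logcond}). The next example shows that $\hat\Theta_T$ need not then be consistent, and that the exponent in (\ref{logcond}) cannot be replaced by a number below one.

\begin{example}
\label{ex counter}
Let $y_t=\eta_tg_t$, where the $\eta_t\sim N(0,1)$ and $g_t\sim N(0,I_n)$ are all independent. Let $n=\lceil T/(\log T)^\beta\rceil$ with $0<\beta<1$. Then $\Sigma=\Theta=I_n$, and for a unit vector $a$,
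\[
\EE\exp(|a\tp y_t|/2)\le\EE\exp\big([\eta_t^2+(a\tp g_t)^2]/4\big)=2.
\]
So the hypotheses of HLT's Theorem 3.1(i) hold with $r_1=r_2=1$.

Let $t^*$ maximise $\eta_t^2$ over $t\le T$. Then $\eta_{t^*}^2\ge\log T$ w.p.a.1. Since $t^*$ is independent of the $g_t$, also $\|g_{t^*}\|_2^2\ge n/2$ w.p.a.1. By (\ref{cheb}) below, $\hat D_T\preceq2I_n$ and $\|\bar y\|_2\le1$ w.p.a.1. On these events
\[
2\|\hat\Theta_T\|_{\ell_2}\ge\|\hat\Sigma_T\|_{\ell_2}\ge\frac{\|y_{t^*}\|_2^2}{T}-\|\bar y\|_2^2\ge\frac{(\log T)^{1-\beta}}{2}-1\to\infty.
\]
\end{example}

The gap is in HLT's Lemma A.3, which applies their Lemma A.12 to a net of up to $9^n$ points. The side condition of the latter lemma then becomes $n=o(T^{\gamma/(2-\gamma)})$, where $1/\gamma=2/r_1+1/r_2>1$. For $r_1=2$ and $r_2=1$ this is $n=o(T^{1/3})$. Condition (\ref{logcond}) is always weaker than that side condition.

HLT state part (ii) under the sole hypothesis that $\|\hat\Theta_T-\Theta\|_{\ell_2}$ is bounded w.p.a.1. Under the standing assumptions that hypothesis is not needed, and without them it does not suffice. For example, with independent $N(0,I_n)$ data and $n=T$, the norm is bounded w.p.a.1 but $\hat\Theta_T$ is singular.

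\subsection{Asymptotic Normality}

Let $V:=T^{-1}\sum_{t}\var(\ve(z_tz_t\tp))$. This is HLT's matrix $V$ when, as in their setting, the summands do not depend on $t$. Let $\hat V_T$ be the sample covariance matrix of the vectors $\ve(\hat z_t\hat z_t\tp)$. All sample variances have divisor $T$. Define
\[
H:=\int_0^1[t(\Theta-I)+I]^{-1}\otimes[t(\Theta-I)+I]^{-1}dt.
\]

\begin{assumption}
\label{a mds}
Both $y_t-\mu$ and $y_ty_t\tp-\EE y_ty_t\tp$ are martingale differences for the natural filtration of $y_t$.
\end{assumption}

\subsubsection{Known Variances}

Put $\Gamma_D:=H(D^{-1/2}\otimes D^{-1/2})$ and $J_D:=\Lambda\Gamma_DV\Gamma_D\tp\Lambda\tp$. Replacing $(\Theta,V)$ by $(\hat\Theta_{T,D},\hat V_T)$ gives $\hat J_{T,D}$.

\begin{assumption}
\label{a V}
$(\ve A)\tp V\ve A\ge K_5\|A\|_F^2$ for all symmetric $A$.
\end{assumption}

HLT bound all eigenvalues of $V$ above and below. We keep only the lower bound, and only on symmetric matrices. This is how it has to be read, since $V\ve A=0$ for antisymmetric $A$.

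\begin{thm}
\label{thm known}
Let Assumptions \ref{a tail}, \ref{a mix}, \ref{a growth}(ii), \ref{a eig}(i), \ref{a mds} and \ref{a V} hold. For every non-random sequence of unit vectors $c\in\mathbb{R}^s$,
\[
\frac{\sqrt T\,c\tp(\hat\theta_{T,D}-\theta^0)}{\sqrt{c\tp\hat J_{T,D}c}}\xrightarrow{d}N(0,1).
\]
\end{thm}

\begin{proof}
See Appendix \ref{app clt}.
\end{proof}

\subsubsection{Unknown Variances}

Define $\Pi$ by $\Pi\ve A=\ve\diag(A)$, and let $P:=I_{n^2}-D_nD_n^+(I_n\otimes\Theta)\Pi$ be the matrix of \citet{nw}. Put $\Gamma:=HP(D^{-1/2}\otimes D^{-1/2})$ and $J:=\Lambda\Gamma V\Gamma\tp\Lambda\tp$. Replacing $(\Theta,D,V)$ by $(\hat\Theta_T,\hat D_T,\hat V_T)$ gives $\hat J_T$. The next condition is HLT's Assumption 3.7(ii).

\begin{assumption}
\label{a rank}
$\mineval\big(E\tp WD_n^+\Gamma V\Gamma\tp(D_n^+)\tp WE\big)\ge(n/\varpi)\mineval^2(W)$.
\end{assumption}

\begin{thm}
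\label{thm unknown}
Let Assumptions \ref{a tail}, \ref{a mix}, \ref{a growth}(iii), \ref{a eig}, \ref{a mds} and \ref{a rank} hold. For every non-random sequence of unit vectors $c\in\mathbb{R}^s$,
\[
\frac{\sqrt T\,c\tp(\hat\theta_T-\theta^0)}{\sqrt{c\tp\hat J_Tc}}\xrightarrow{d}N(0,1).
\]
\end{thm}

\begin{proof}
See Appendix \ref{app clt}.
\end{proof}

For both CLTs, HLT require
\[
n^4\varpi^4\kappa^6(W)(\log n)^5\log^2(1+T)/T\to0.
\]
Since $\varpi\ge2$ and $\kappa(W)\ge1$, this implies every part of Assumption \ref{a growth}. We also dispense with their conditions $r_1=2$ and $1/r_1+1/r_2>1$, and with their Assumption 3.7(i) on the continuity of a Jacobian. Theorem \ref{thm known} places no restriction on $\varpi$ or $\kappa(W)$.

\section{Conclusions}
\label{sec conc}

The asymptotic theory of the MD estimator needs no two-sided spectral norm bound. Variance calculations and a scalar delta method give the CLTs. One lemma on the smallest eigenvalue then gives the rate throughout $n/T\to0$, including cases in which the largest sample eigenvalue diverges. We have not tried to optimise the exponent in (\ref{logcond}), and we have not revisited HLT's specification test or one-step estimator.

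\appendix

\section{Appendix}

Appendix \ref{app basic} collects elementary bounds. Appendices \ref{app rate} and \ref{app clt} prove the rate and the CLTs, and neither depends on the other. Appendix \ref{app aux} states the two results that we import. Assumptions \ref{a tail}, \ref{a mix}, \ref{a growth}(i) and \ref{a eig}(i) are in force throughout, and $T$ is taken large.

\subsection{Elementary Bounds}
\label{app basic}

For $u\ge0$ we have $u^q\le(q/(K_2r_1))^{q/r_1}\exp(K_2u^{r_1})$. So Assumption \ref{a tail} gives
\begin{equation}
\|a\tp z_t\|_{L_q}\le Cq^{1/r_1}\|a\|_2,\qquad q\ge1.
\label{mom}
\end{equation}
Together with Assumption \ref{a eig}(i), this places the eigenvalues of $\Sigma$, $D$ and $\Theta$ in $[1/C,C]$.

Suppose that $u_t$ is a real function of $y_t$. Theorem \ref{davydov} and $\sum_h\alpha(h)^{1/2}\le C$ give, for any set of times $\mathcal I$,
\begin{equation}
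\var\Big(\sum_{t\in\mathcal I}u_t\Big)\le C|\mathcal I|\max_t\|u_t\|_{L_4}^2.
\label{varsum}
\end{equation}
Apply this to each entry of $\bar z$ and of $T^{-1}\sum_tz_tz_t\tp=\hat\Sigma_T+\bar z\bar z\tp$. Summing over the entries and using Chebyshev's inequality, we obtain
\begin{equation}
\|\bar z\|_2^2=O_p(n/T),\qquad
\|\hat D_T-D\|_F^2=O_p(n/T),\qquad
\|\hat\Sigma_T-\Sigma\|_F^2=O_p(n^2/T).
\label{cheb}
\end{equation}

For positive definite $A$, diagonalisation shows that
\begin{equation}
\log A=\int_0^\infty\big[(1+u)^{-1}I-(A+uI)^{-1}\big]du.
\label{logint}
\end{equation}
Hence, if $A,B\succeq\lambda I$ with $\lambda>0$, then in both the spectral and the Frobenius norm
\begin{equation}
\|\log A-\log B\|=\Big\|\int_0^\infty(A+uI)^{-1}(A-B)(B+uI)^{-1}du\Big\|\le\frac{\|A-B\|}{\lambda}.
\label{loglip}
\end{equation}

\subsection{The Proof of Theorem \ref{thm rate}}
\label{app rate}

In view of (\ref{cheb}) and (\ref{loglip}), the task is to keep the eigenvalues of $\hat\Sigma_T$ away from zero. When $n^2/T\to0$, (\ref{cheb}) already does so. Part (i) of the next lemma does so whenever $n/T\to0$. Part (ii) is used only for Theorem \ref{thm rate}(i).

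To absorb the sample mean, add an intercept. Let $p:=n+1$ and
\[
x_t:=\begin{pmatrix}1\\ \Sigma^{-1/2}z_t\end{pmatrix},\qquad S:=\frac1T\sum_{t=1}^Tx_tx_t\tp.
\]
Then $\EE x_tx_t\tp=I_p$, and (\ref{mom}) holds for $x_t$ as well.

\begin{lemma}
\label{barrier}
(i) $\maxeval(I-S)=O_p(\sqrt{n/T})$. (ii) Under (\ref{logcond}), $\maxeval(S-I)=O_p(\sqrt{n/T})$.
\end{lemma}

\begin{proof}
Both quantities are nonnegative because $S_{11}=1$, so upper bounds suffice. Let $m:=\lceil(\log T)^{3/r_2}\rceil$, so that $\alpha(m)\le\exp(-K_3\log^3T)$. Cut $\{1,\ldots,T\}$ into consecutive blocks of length $m$, the last possibly shorter. Let $\mathcal I_1,\ldots,\mathcal I_N$ be either the odd-numbered or the even-numbered blocks, and note that $Nm\le T$. Put
\[
B_k:=\sum_{t\in\mathcal I_k}x_tx_t\tp,\qquad Z_k:=B_k-|\mathcal I_k|I.
\]
By (\ref{varsum}) there is a constant $C_0$ with $\EE(a\tp Z_kb)^2\le C_0m$ for all unit vectors $a,b$. Fix $L\ge1$, put $\varepsilon:=8C_0\sqrt{p/T}$, and define
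\[
X_k:=\pm Z_k+\varepsilon mI,\qquad M_k:=L\sqrt{pT}\,I+X_1+\cdots+X_k,
\]
with the plus sign for (i) and the minus sign for (ii). Define the potential
\[
\phi(M):=\begin{cases}\min\{1,\,T\tr M^{-2}\}&\text{if $M$ is positive definite},\\ 1&\text{otherwise}.\end{cases}
\]
We shall show that, uniformly in $k$,
\begin{equation}
\EE\phi(M_k)\le\EE\phi(M_{k-1})+O(T^{-2}).
\label{drift}
\end{equation}
Since $\phi(M_0)=L^{-2}$, it follows that $M_N$ is positive definite with probability at least $1-L^{-2}-O(1/T)$. In that event $\mp\sum_kZ_k\preceq(L+8C_0)\sqrt{pT}\,I$. Adding the bounds for the odd and the even blocks and dividing by $T$ then proves the lemma.

\medskip\noindent\emph{Step 1: a pathwise inequality.}
Let $G:=M_{k-1}^{-1}$ if $\phi(M_{k-1})<1$, and $G:=0$ otherwise. In both cases
\begin{equation}
G\succeq0,\qquad\|G\|_F\le T^{-1/2},\qquad\tr G\le\sqrt{p/T}.
\label{Gbounds}
\end{equation}
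Write $X:=X_k$, $U:=G^{1/2}XG^{1/2}$ and $Q(G,X):=-2\tr(G^3X)+8\tr(G^3XGX)$. We claim that
\begin{equation}
\phi(M_k)\le\phi(M_{k-1})+TQ(G,X)+\mathbf 1\{\mineval(U)<-1/2\}.
\label{path}
\end{equation}
This is trivial if $G=0$. Otherwise the first two terms on the right add up to $T\tr[G^2(I-2U+8U^2)]$, which is nonnegative. So we may assume that $U\succeq-I/2$. Then $M_k=G^{-1/2}(I+U)G^{-1/2}$ is positive definite, and
\[
\tr M_k^{-2}=\tr\big[(G(I+U)^{-1})^2\big]\le\tr\big[G^2(I+U)^{-2}\big]\le\tr\big[G^2(I-2U+8U^2)\big].
\]
The first inequality is $\tr A^2\le\|A\|_F^2$. The second holds because
\[
(1+u)^2(1-2u+8u^2)-1=u^2(1+2u)(5+4u)\ge0\qquad\text{for }u\ge-1/2.
\]
This proves (\ref{path}).

\medskip\noindent\emph{Step 2: the mean of $Q$.}
First let $G$ be any non-random matrix satisfying (\ref{Gbounds}), with eigenvalues $\gamma_i$ and orthonormal eigenvectors $e_i$. Then $\EE\tr(G^3X)=\varepsilon m\tr G^3$, and
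\[
\EE\tr(G^3XGX)=\sum_{i,j}\gamma_i^3\gamma_j\,\EE(e_i\tp Xe_j)^2\le\varepsilon^2m^2\tr G^4+C_0m\tr G^3\tr G.
\]
By (\ref{Gbounds}) and the choice of $\varepsilon$,
\[
\EE Q(G,X)\le-\varepsilon m\,(1-8\varepsilon mT^{-1/2})\tr G^3\le0.
\]
Now return to the actual $G$, and let $G^*$ be a copy of it that is independent of the data. We have just shown that $\EE Q(G^*,X)\le0$.

In coordinates, $Q(G,X)$ is a sum of $p^2+p^4$ products. In each product, one factor is a function of $G$ bounded by $8$, and the other is a function of $X$ with $L_4$ norm at most $Cm^2$. The matrix $G$ depends only on observations at least $m$ periods before $\mathcal I_k$. Applying Theorem \ref{davydov} to each product gives
\begin{equation}
\EE Q(G,X)\le\EE Q(G^*,X)+Cp^4m^2\alpha(m)^{1/2}\le CT^{-3}.
\label{decouple}
\end{equation}

\medskip\noindent\emph{Step 3: the indicator.}
By (\ref{path}) and (\ref{decouple}), (\ref{drift}) follows if the indicator in (\ref{path}) has mean $O(T^{-2})$. In case (i), $X\succeq-mI$, so $U\succeq-mT^{-1/2}I\succeq-I/2$ and the indicator vanishes. This proves (i).

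In case (ii), $X\succeq-B_k$, so $U\succeq-\tr(GB_k)I$. The indicator is therefore at most $[2\tr(GB_k)]^q$, where $q:=\lceil\log T\rceil$. For non-random $G$ satisfying (\ref{Gbounds}), Minkowski's inequality, (\ref{mom}) and (\ref{logcond}) give
\[
\|2\tr(GB_k)\|_{L_q}\le2\sum_{t\in\mathcal I_k}\sum_i\gamma_i\|e_i\tp x_t\|_{L_{2q}}^2\le Cmq^{2/r_1}\sqrt{p/T}\le e^{-2}.
\]
Hence $[2\tr(G^*B_k)]^q$ has mean at most $T^{-2}$. Expand $[2\tr(GB_k)]^q$ into $p^{2q}$ terms. Each is a function of $G$ bounded by one, times a product of $q$ entries of $B_k$. By H\"older's inequality that product has $L_4$ norm at most $(Cmq^{2/r_1})^q\le T^q$. By Theorem \ref{davydov}, replacing $G^*$ by $G$ changes the mean by at most
\[
12(p^2T)^q\alpha(m)^{1/2}\le\exp\big(C\log^2T-\tfrac12K_3\log^3T\big)=O(T^{-2}).
\]
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm rate}]
For $a\in\mathbb{R}^n$ and $b:=(b_0,a\tp\Sigma^{1/2})\tp$ we have
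\[
a\tp\hat\Sigma_Ta=\min_{b_0}\frac1T\sum_{t=1}^T(b_0+a\tp z_t)^2=\min_{b_0}b\tp Sb,\qquad\|b\|_2^2=b_0^2+a\tp\Sigma a.
\]
Therefore
\begin{equation}
\mineval(S)\,\Sigma\preceq\hat\Sigma_T\preceq\maxeval(S)\,\Sigma.
\label{sandwich}
\end{equation}
By Lemma \ref{barrier}(i) and (\ref{cheb}), w.p.a.1 we have $\hat\Sigma_T\succeq\Sigma/2$ and $D/2\preceq\hat D_T\preceq2D$. We work on this event, on which $\hat\Theta_T\succeq I/C$. With $R:=D^{-1/2}$ and $\hat R:=\hat D_T^{-1/2}$,
\[
\hat\Theta_T-\Theta=\hat R(\hat\Sigma_T-\Sigma)\hat R+(\hat R-R)\Sigma\hat R+R\Sigma(\hat R-R).
\]
In both the spectral and the Frobenius norm, $\|\hat R-R\|\le C\|\hat D_T-D\|\le C\|\hat\Sigma_T-\Sigma\|$. Using also (\ref{loglip}), we get in both norms
\begin{equation}
\|\hat\Theta_T-\Theta\|\le C\|\hat\Sigma_T-\Sigma\|,\qquad
\|\log\hat\Theta_T-\log\Theta\|\le C\|\hat\Theta_T-\Theta\|.
\label{chain}
\end{equation}
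The second inequality is part (ii). The first, with (\ref{sandwich}) and Lemma \ref{barrier}, gives part (i).

For part (iii), note that
\[
\|\Lambda\|_{\ell_2}^2\le\|(E\tp WE)^{-1}E\tp W^{1/2}\|_{\ell_2}^2\|W\|_{\ell_2}
=\|(E\tp WE)^{-1}\|_{\ell_2}\|W\|_{\ell_2}\le\frac{\varpi\kappa(W)}{n}.
\]
By (\ref{chain}) and (\ref{cheb}), $\|\log\hat\Theta_T-\log\Theta\|_F^2=O_p(n^2/T)$. Multiplying the two bounds gives $\|\hat\theta_T-\theta^0\|_2^2=O_p(n\varpi\kappa(W)/T)$.
\end{proof}

\subsection{The Proof of Theorems \ref{thm known} and \ref{thm unknown}}
\label{app clt}

We prove the two theorems together. For positive definite $M$ let
\[
F(M):=\begin{cases}\log(D^{-1/2}MD^{-1/2})&\text{for Theorem \ref{thm known}},\\
\log\big(\diag(M)^{-1/2}M\diag(M)^{-1/2}\big)&\text{for Theorem \ref{thm unknown}}.\end{cases}
\]
In the first case, read $\hat\theta_T,\Gamma,J,\hat J_T$ below as $\hat\theta_{T,D},\Gamma_D,J_D,\hat J_{T,D}$. Let $\mathcal B$ be the ball of symmetric matrices $M$ with $\|M-\Sigma\|_F\le K_4/2$.

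\begin{lemma}
\label{smooth}
For $M\in\mathcal B$ and symmetric $X,Y$,
\[
\|F'(M)[X]\|_F\le C\|X\|_F,\qquad\|F''(M)[X,Y]\|_F\le C\|X\|_F\|Y\|_F.
\]
Moreover $\ve F'(\Sigma)[X]=\Gamma\ve X$. The same formula holds at $\hat\Sigma_T\in\mathcal B$ with the plug-in version of $\Gamma$.
\end{lemma}

\begin{proof}
On $\mathcal B$, the eigenvalues of $M$, of $\diag(M)$ and of the argument of the logarithm lie in $[1/C,C]$. Write $R_u:=(A+uI)^{-1}$. By (\ref{logint}), the first two derivatives of the logarithm at $A$ are
\[
\int_0^\infty R_uXR_u\,du,\qquad-\int_0^\infty(R_uXR_uYR_u+R_uYR_uXR_u)\,du.
\]
Those of $\diag(M)^{-1/2}$ are
\[
-\tfrac12\diag(M)^{-3/2}\diag(X),\qquad\tfrac34\diag(M)^{-5/2}\diag(X)\diag(Y).
\]
Both bounds now follow from the product and chain rules. Indeed, every undifferentiated factor is bounded in spectral norm, $\|R_u\|_{\ell_2}\le C/(1+u)$, and $\|XY\|_F\le\|X\|_{\ell_2}\|Y\|_F\le\|X\|_F\|Y\|_F$.

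At $A=\Theta$, the substitution $u=(1-t)/t$ turns $\int_0^\infty R_u\otimes R_u\,du$ into $H$. Put $\tilde X:=D^{-1/2}XD^{-1/2}$. The derivative at $\Sigma$ of the argument of the logarithm is $\tilde X$ in the first case. In the second it is $\tilde X-\frac12[\Theta\diag(\tilde X)+\diag(\tilde X)\Theta]$. The $\ve$ of this matrix is $P\ve\tilde X$, because $D_nD_n^+\ve A=\frac12\ve(A+A\tp)$. The same calculation applies at any point of $\mathcal B$.
\end{proof}

The vector $\Lambda\tp c$ is nonzero, and it is the $\ve$ of a symmetric matrix because it lies in the range of $D_n$. The statistics in the theorems do not change when $c$ is multiplied by a positive number. So we renormalise $c$ to have $\|\Lambda\tp c\|_2=1$, and put $f(M):=c\tp\Lambda\ve F(M)$. Then
\[
c\tp(\hat\theta_T-\theta^0)=f(\hat\Sigma_T)-f(\Sigma).
\]
By Lemma \ref{smooth}, the gradient $\nabla f$, taken among symmetric matrices, is bounded by $C$ and is $C$-Lipschitz on $\mathcal B$ in the Frobenius norm. Let $A:=\nabla f(\Sigma)$ and $\hat A:=\nabla f(\hat\Sigma_T)$. The lemma also gives $c\tp\Lambda\Gamma\ve(zz\tp)=z\tp Az$ for every $z\in\mathbb{R}^n$, and likewise for the plug-in versions. Consequently
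\begin{align*}
\sigma^2&:=c\tp Jc=\frac1T\sum_{t=1}^T\var(z_t\tp Az_t),\\
\hat\sigma^2&:=c\tp\hat J_Tc=\text{the sample variance of the scalars }\hat z_t\tp\hat A\hat z_t.
\end{align*}

\begin{lemma}
\label{delta}
Suppose that Assumption \ref{a mds} holds and that $\delta:=n^4/(T\min\{\sigma,1\}^4)\to0$. Then $\sqrt T[f(\hat\Sigma_T)-f(\Sigma)]/\hat\sigma\xrightarrow{d}N(0,1)$.
\end{lemma}

\begin{proof}
The hypothesis gives $n^2/\sqrt T=o(\sigma)$ and, by (\ref{cheb}), $\hat\Sigma_T\in\mathcal B$ w.p.a.1.

\medskip\noindent\emph{Step 1: the linear term.}
By Assumption \ref{a mds}, the variables
\[
\xi_t:=\frac{z_t\tp Az_t-\tr(A\Sigma)}{\sigma\sqrt T}
\]
are martingale differences, and $\EE\sum_t\xi_t^2=1$. We have $|z_t\tp Az_t|\le C\|z_t\|_2^2$. By (\ref{mom}) and Minkowski's inequality, $\|z_t\|_2^2$ has $L_8$ norm at most $Cn$. Thus $\|\xi_t\|_{L_8}^4\le C\delta/T$. Using (\ref{varsum}) for the second bound, we get
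\[
\EE\max_t\xi_t^4\le\sum_t\EE\xi_t^4\le C\delta,\qquad\var\Big(\sum_t\xi_t^2\Big)\le C\delta.
\]
So $\sum_t\xi_t^2\xrightarrow{p}1$, and Theorem \ref{mcleish} gives $\sum_t\xi_t\xrightarrow{d}N(0,1)$.

\medskip\noindent\emph{Step 2: the remainder.}
By Taylor's theorem and (\ref{cheb}),
\[
\sqrt T[f(\hat\Sigma_T)-f(\Sigma)]=\sigma\sum_t\xi_t-\sqrt T\,\bar z\tp A\bar z+O_p\big(\sqrt T\|\hat\Sigma_T-\Sigma\|_F^2\big)=\sigma\sum_t\xi_t+o_p(\sigma).
\]

\medskip\noindent\emph{Step 3: the standard error.}
Let $\tilde\sigma^2$ be the sample variance of the $z_t\tp Az_t$. By Step 1,
\[
\tilde\sigma^2/\sigma^2=\sum_t\xi_t^2-T^{-1}\Big(\sum_t\xi_t\Big)^2\xrightarrow{p}1.
\]
The sample standard deviation is a seminorm dominated by the root mean square. Hence $|\hat\sigma-\tilde\sigma|$ is at most the root mean square over $t$ of
\[
|\hat z_t\tp\hat A\hat z_t-z_t\tp Az_t|\le\|\hat A-A\|_F\|z_t\|_2^2+\|\hat A\|_F\big(2\|z_t\|_2\|\bar z\|_2+\|\bar z\|_2^2\big).
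\]
Here $\|\hat A-A\|_F\le C\|\hat\Sigma_T-\Sigma\|_F$, $\|\hat A\|_F\le C$ and $T^{-1}\sum_t\|z_t\|_2^4=O_p(n^2)$. So (\ref{cheb}) gives $|\hat\sigma-\tilde\sigma|=O_p(n^2/\sqrt T)=o_p(\sigma)$. Thus $\hat\sigma/\sigma\xrightarrow{p}1$, and Slutsky's lemma completes the proof.
\end{proof}

It remains to bound $\sigma$ from below.

\begin{proof}[Proof of Theorem \ref{thm known}]
The matrices $H$ and $D^{-1/2}\otimes D^{-1/2}$ are symmetric with eigenvalues at least $1/C$. Each maps the $\ve$ of a symmetric matrix to the $\ve$ of a symmetric matrix. Hence $\ve A=(D^{-1/2}\otimes D^{-1/2})H\Lambda\tp c$, and $\|A\|_F\ge1/C$. By Assumption \ref{a V}, $\sigma^2=(\ve A)\tp V\ve A\ge1/C$. So $\delta\le Cn^4/T\to0$, and Lemma \ref{delta} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm unknown}]
Let $w:=(E\tp WE)^{-1}c$. Assumption \ref{a rank} and (\ref{normE}) give
\[
\sigma^2\ge\frac n\varpi\mineval^2(W)\|w\|_2^2,\qquad
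1=\|(D_n^+)\tp WEw\|_2^2\le\|W\|_{\ell_2}^2\|w\|_2^2\,n\log_2n.
\]
Hence $\sigma^{-2}\le\varpi\kappa^2(W)\log_2n$, and the right side is at least one. So $\delta\to0$ by Assumption \ref{a growth}(iii), and Lemma \ref{delta} applies.
\end{proof}

\subsection{Auxiliary Results}
\label{app aux}

\begin{thm}[\citealp{davydov}]
\label{davydov}
Let $\xi$ and $\zeta$ be real random variables, measurable with respect to $\sigma(y_u:u\le t)$ and $\sigma(y_u:u\ge t+h)$ respectively, where $h\ge1$. Then
\[
|\cov(\xi,\zeta)|\le12\,\alpha(h)^{1/2}\|\xi\|_{L_4}\|\zeta\|_{L_4}.
\]
\end{thm}

\begin{thm}[\citealp{mcleish}]
\label{mcleish}
Let $\{\xi_{T,t}:t\le T\}$ be a martingale difference array. Suppose that $\max_t|\xi_{T,t}|$ is bounded in $L_2$ and tends to zero in probability, and that $\sum_t\xi_{T,t}^2\xrightarrow{p}1$. Then $\sum_t\xi_{T,t}\xrightarrow{d}N(0,1)$.
\end{thm}

\end{document}
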